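\documentclass[11pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\def\R{\mathbb{R}}
\def\Hyp{\mathbb{H}^2}
\def\mrd{\mathrm{d}}
\def\n{\mathfrak{n}}
\def\g{\mathfrak{g}}
\def\de{\partial}
\def\tde{\tilde{\partial}}
\def\td{\tilde{\delta}}
\def\tE{\tilde{E}}
\def\mH{\mathcal{H}}
\def\mbb{\mathbf{b}}
\def\bsl{{\boldsymbol\lambda}}
\def\mT{\mathcal{T}_S}
\def\mTb{\mathcal{T}_S(\mbb)}
\def\mML{\mathcal{ML}_S}
\def\mMLu{\mathcal{ML}_S^\#}
\def\BL{\mathbb{L}_{\bsl}}
\def\ddt{\frac{\mathrm{d}}{\mathrm{d}t}\Big|_{0}}
\DeclareMathOperator{\TL}{T}
\DeclareMathOperator{\diag}{diag}

\theoremstyle{plain}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

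\begin{document}

\title{Horocyclic lengths and Hamiltonian earthquakes on surfaces with geodesic boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On a hyperbolic surface with geodesic boundary, a sum of infinitesimal
earthquakes which preserves the boundary lengths is a Hamiltonian vector field.
We give a short proof of this theorem of Rosmondi. The Hamiltonian is minus the
total length of the laminations, once their spiralling leaves are truncated at
horocycles through arbitrary boundary points. The hypothesis says exactly that
these points do not matter, and the first order variation is read off the
diagonal of a $2\times2$ matrix.
\end{abstract}

\maketitle
\pagestyle{plain}

\section*{Introduction}

Let $S$ be an oriented surface of genus $\g$ with $\n$ holes and $\chi(S)<0$. We
write $\mT$ for the Teichm\"uller space of hyperbolic metrics on $S$ whose
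completion is bounded by closed geodesics $\de_1,\ldots,\de_\n$, and $\mML$ for
the space of measured geodesic laminations on the open surface $S$. Each
$\lambda\in\mML$ determines left earthquakes $E^{t\lambda}$, whose derivative at
$t=0$ is a vector field $e^\lambda$ on $\mT$.

For $\n=0$, the work of Wolpert \cite{W1} and Kerckhoff \cite{K1,K2} shows that
$e^\lambda$ is Hamiltonian for the Weil--Petersson form, the Hamiltonian being
minus the length $L_\lambda$. For $\n>0$, the Weil--Petersson form $\varpi$ lives
on the submanifolds $\mTb$ where the boundary lengths take a prescribed value
$\mbb=(b_1,\ldots,b_\n)$. A leaf of $\lambda$ may now spiral towards the
boundary. Such a leaf has infinite length, and shearing along it changes $\mbb$.
So one considers tuples $\bsl=(\lambda_1,\ldots,\lambda_N)$ of laminations, which
may cross one another, such that
\[
e^{\bsl}=e^{\lambda_1}+\ldots+e^{\lambda_N}
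\]
is tangent to $\mTb$. Let $\mMLu$ be the set of these tuples. The following is
the main theorem of \cite{R}.

\begin{mainthm}[Rosmondi]\label{Main}
For all $\mbb\in(\R_{>0})^\n$ and $\bsl\in\mMLu$, the field $e^{\bsl}$ is
Hamiltonian on $\mTb$: there is a smooth function $\BL$ such that
\[
\varpi(e^{\bsl},\,\cdot\,)=-\mrd\BL .
\]
When every $\lambda_n$ has compact support, one can take
$\BL=\sum_nL_{\lambda_n}$.
\end{mainthm}

The proof in \cite{R} decomposes the spiralling leaves into circuits, cuts
consecutive leaves at selected crossings near the boundary, and differentiates
the length of the resulting broken geodesics. A correction term is added at each
corner, and a computation in Minkowski space shows that it cancels the
contribution of that corner.

We measure each leaf separately instead. Pick a point on each boundary component
and cut the ends of the leaves at horocycles through these points. Sliding a point
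lengthens the ends spiralling in one sense and shortens the others at the same
rate, so for $\bsl\in\mMLu$ the total length does not change. We may therefore let
the points follow a Fenchel--Nielsen twist, and then the horocycles simply move by
isometries. No circuits, corners or limits are needed, and no result of \cite{R}
is used.

The closest earlier idea is Wolpert's length of a balanced sum of ideal geodesics
on a surface with cusps \cite{W3}. That length is also independent of the
horocycles, and he proves that it is dual to the corresponding shear by opening
the cusps and passing to a limit. Distances between horocycles go back to Penner
\cite{P}, and tangent horocycles at the two ends of a lifted closed geodesic
appear in Allegretti's work \cite{A}. As in \cite{R}, we test the Hamiltonian
equation against twists, and our variational formula is a version of the cosine
formula of \cite{W1,K1}. One could also approach Theorem~\ref{Main} through the
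expression of the Weil--Petersson Poisson bracket in shear coordinates (see
\cite{F} and \cite[Theorem 2.5]{CP}); we do not need that result.

Section~\ref{Sec1} lists the standard facts on laminations and earthquakes that we
use. In Section~\ref{Sec2} we define $\BL$, compute its first order variation and
prove Theorem~\ref{Main}.

\section{Laminations and earthquakes}\label{Sec1}

By a \emph{curve} we mean a simple closed geodesic in the interior of the surface.
The length of a curve $\gamma$ is a smooth function $\ell_\gamma$ on $\mT$.

\subsection{Spiralling leaves}

For $h\in\mT$, the universal cover of the completion of $(S,h)$ is a convex set
$\mH\subset\Hyp$, on which $\pi_1(S)$ acts by the holonomy $\rho$. We call the
components of $\de\mH$ \emph{boundary lines} and give them the boundary
orientation. They are the axes of the peripheral elements of $\pi_1(S)$, so they
can be followed as $h$ varies.

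A lamination $\lambda\in\mML$ is the disjoint union of a compactly supported
lamination $\lambda^c$ and of finitely many isolated \emph{spiralling leaves}
$\delta$, with weights $w_\delta$ (see \cite[\S\S2.2--2.3]{BKS}). A lift of
$\delta$ joins ideal endpoints of two boundary lines, and for any other metric it
joins the corresponding endpoints of the corresponding lines. We give an end of
$\delta$ the sign $+$ if it tends to the terminal endpoint of its boundary line,
and the sign $-$ if it tends to the initial one. The \emph{signed mass} of
$\lambda$ at $\de_i$ is
\[
m(\de_i,\lambda)=\sum\pm w_\delta ,
\]
with one term for each end spiralling to $\de_i$.

\subsection{Earthquakes}

Let $\sigma$ be a curve or a spiralling leaf, with weight $1$. Its lifts cut $\mH$
into regions. Suppose that a geodesic segment from a region $F$ to a region $F'$
crosses the lifts $r_1,\ldots,r_k$, in this order, and let $T_j^t$ be the
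translation of length $t$ along $r_j$ towards the left of the segment. By
definition, the lift $\tE$ of $E^{t\sigma}$ that fixes $F$ acts on $F'$ as
\begin{equation}\label{Product}
A_t=T_1^t\cdots T_k^t .
\end{equation}
The new holonomy satisfies $\rho_t(\beta)\circ\tE=\tE\circ\rho(\beta)$ for
$\beta\in\pi_1(S)$. In particular,
\begin{equation}\label{Holonomy}
\rho_t(\beta)=A_t\,\rho(\beta)\qquad\text{if }F'=\rho(\beta)F .
\end{equation}
When $\sigma$ is a curve, $E^{t\sigma}$ is the Fenchel--Nielsen twist.

For a general $\lambda$, the derivative of the holonomy is obtained by integrating
the infinitesimal translations along the leaves against the transverse measure
\cite{EM}. It is thus additive in the measure:
\begin{equation}\label{Additive}
e^\lambda=e^{\lambda^c}+\sum_\delta w_\delta\,e^\delta .
\end{equation}
The derivative of the length of $\de_i$ along $e^\lambda$ is $-m(\de_i,\lambda)$
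\cite[Proposition 3.3]{BKS}. Hence $\bsl\in\mMLu$ if and only if
\begin{equation}\label{Balance}
\sum_{n=1}^Nm(\de_i,\lambda_n)=0\qquad\text{for }i=1,\ldots,\n .
\end{equation}

\subsection{Compactly supported laminations}

We use two classical results of Kerckhoff.
\begin{enumerate}
\item[(K1)] If a curve $\gamma$ crosses a curve $\kappa$, then
$t\mapsto\ell_\gamma(E^{t\kappa}(h))$ has strictly increasing derivative
\cite{K1}.
\item[(K2)] If $\mu\in\mML$ has compact support, then its length $L_\mu$ is smooth
on $\mT$, and $\mrd L_\mu(e^\gamma)=-\mrd\ell_\gamma(e^\mu)$ for every curve
$\gamma$ \cite{K1,K2}.
\end{enumerate}
They are stated in those papers for closed surfaces. To obtain them on $S$, regard
$\gamma$, $\kappa$ and $\mu$ as lying in one half of the double $2S$. Their
lengths depend only on the metric of that half, and the earthquakes of $2S$ along
them restrict to the earthquakes of $S$.

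\section{The Hamiltonian}\label{Sec2}

Fix $\mbb\in(\R_{>0})^\n$ and $\bsl\in\mMLu$. We first reduce Theorem~\ref{Main}
to an identity between derivatives of lengths (Subsection~\ref{SCriterion}). We
then construct $\BL$ (Subsection~\ref{SLength}) and check this identity one leaf
at a time (Subsections~\ref{SVariation} and~\ref{SProof}).

\subsection{The symplectic form and a Hamiltonian criterion}\label{SCriterion}

A pants decomposition with interior curves $\kappa_1,\ldots,\kappa_{3\g-3+\n}$
gives Fenchel--Nielsen coordinates $(\ell_{\kappa_j},\tau_j)$ on $\mTb$, with
$\de/\de\tau_j=e^{\kappa_j}$. The Weil--Petersson form is
\[
\varpi=\sum_j\mrd\ell_{\kappa_j}\wedge\mrd\tau_j .
\]
(The normalization in \cite{R} is twice this one, which only rescales
Hamiltonians.) The form does not depend on the decomposition, by Wolpert's formula
\cite{W2} applied to $2S$ with the other half held fixed. Since any curve $\gamma$
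belongs to a pants decomposition,
\begin{equation}\label{Duality}
\varpi(\,\cdot\,,e^\gamma)=\mrd\ell_\gamma\qquad\text{on }\mTb .
\end{equation}

\begin{lemma}\label{Criterion}
Let $X$ be a vector field and $L$ a smooth function on $\mTb$. If
$\mrd L(e^\gamma)=-\mrd\ell_\gamma(X)$ for every curve $\gamma$, then
$\varpi(X,\,\cdot\,)=-\mrd L$.
\end{lemma}

\begin{proof}
Work at a point $h$, and define $Y$ by $\varpi(Y,\,\cdot\,)=-\mrd L$. By
\eqref{Duality} and the hypothesis, $v=X-Y$ satisfies $\mrd\ell_\gamma(v)=0$ for
every curve $\gamma$. Taking for $\gamma$ the pants curves, we get
$v=\sum_jc_je^{\kappa_j}$ for some $c_j\in\R$.

Fix $j$ and choose a curve $\gamma$ that crosses $\kappa_j$ and no other pants
curve. Then $c_j\,\mrd\ell_\gamma(e^{\kappa_j})=0$, and the same holds for the
images of $\gamma$ under Dehn twists about $\kappa_j$. A Dehn twist shifts the
function $f(t)=\ell_\gamma(E^{t\kappa_j}(h))$ by $\ell_{\kappa_j}(h)$, so
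\[
c_jf'(0)=c_jf'(\ell_{\kappa_j}(h))=0 .
\]
By (K1), $c_j=0$. Hence $X=Y$.
\end{proof}

\subsection{The length map}\label{SLength}

For horocycles $H,H'$ with distinct centres, let $D(H,H')$ be the signed distance
between them along the geodesic joining the centres; it is negative when the
horoballs overlap. In the upper half-plane, associate with
$u\in\R^2\smallsetminus\{0\}$ the horocycle
$H_u=\{z:\operatorname{Im}z=|u_2z-u_1|^2\}$. This correspondence is
$SL(2,\R)$-equivariant and gives all horocycles. We have Penner's formula \cite{P}
\begin{equation}\label{Penner}
D(H_u,H_v)=2\log|\det(u,v)| ,
\end{equation}
which by equivariance needs checking only for $u$ and $v$ on the coordinate axes.

From now on $\delta$ ranges over the spiralling leaves of all the $\lambda_n$; a
leaf shared by several laminations is listed once for each of them. We make the
following choices independently of the metric: a boundary line $\tde_i$ over each
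$\de_i$; a lift $\td$ of each $\delta$; and, for each end of $\td$, an element
$\beta\in\pi_1(S)$ such that this end is asymptotic to $\rho(\beta)\tde_i$, where
$\de_i$ is the component it spirals to.

\begin{definition}
Let $h\in\mTb$ and let $p=(p_1,\ldots,p_\n)$ with $p_i\in\tde_i$. To an end of
$\td$ we attach the horocycle which is centred at that end and passes through the
corresponding point $\rho(\beta)p_i$. If $H$ and $H'$ are the horocycles at the
two ends, we put $\ell_\delta(h,p)=D(H,H')$. Finally,
\[
\BL(h)=\sum_{n=1}^NL_{\lambda_n^c}(h)+\sum_\delta w_\delta\,\ell_\delta(h,p).
\]
\end{definition}

\begin{lemma}\label{Independent}
The value $\BL(h)$ does not depend on $p$, and $\BL$ is smooth on $\mTb$.
\end{lemma}

\begin{proof}
Slide $p_i$ forwards along $\tde_i$ by $s$. At a positive end spiralling to
$\de_i$ the horocycle moves a distance $s$ towards its centre, and at a negative
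end it moves a distance $s$ away from its centre. So each such end adds $\pm s$ to
the length of its leaf, according to its sign. The total change is
$s\sum_nm(\de_i,\lambda_n)$, which vanishes by \eqref{Balance}.

Locally, the holonomy can be chosen to depend smoothly on $h$, and then so do the
boundary lines. Take for $p_i$ the orthogonal projection on $\tde_i$ of a fixed
point of $\Hyp$. Then each $\ell_\delta$ is smooth by \eqref{Penner}, and each
$L_{\lambda_n^c}$ is smooth by (K2).
\end{proof}

\subsection{The first order variation}\label{SVariation}

Angles between crossing geodesics are measured counterclockwise and taken in
$(0,\pi)$. We write $\TL(B)$ for the translation length of a hyperbolic isometry
$B$.

\begin{lemma}\label{Cosine}
Let $\alpha$ be an oriented geodesic of $\Hyp$, crossed by geodesics
$r_1,\ldots,r_k$, and let $\theta_j$ be the angle from $\alpha$ to $r_j$. Let
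$A_t$ be the product \eqref{Product} of the translations along the $r_j$ towards
the left of $\alpha$. If $H$ and $H'$ are horocycles centred at the initial and
terminal endpoints of $\alpha$, and $B$ is a nontrivial forward translation along
$\alpha$, then
\[
\ddt D(H,A_tH')=\sum_{j=1}^k\cos\theta_j=\ddt\TL(A_tB).
\]
\end{lemma}

\begin{proof}
Let $\alpha$ run from $0$ to $\infty$ in the upper half-plane, so that the
translations along it are generated by $\frac12\diag(1,-1)$. To obtain the
generator of $T_j^t$, conjugate this matrix by the rotation of angle $\theta_j$
about $\sqrt{-1}$, and then by a diagonal matrix. The first conjugation turns the
diagonal entries into $\frac12\cos\theta_j$ and $-\frac12\cos\theta_j$, and the
second leaves them unchanged. Therefore
\[
A_t=\begin{pmatrix}x(t)&*\\ *&y(t)\end{pmatrix},\qquad x(0)=y(0)=1,\qquad
\dot x(0)=-\dot y(0)=\frac12\sum_j\cos\theta_j .
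\]
The horocycles $H$ and $H'$ correspond to multiples of $(0,1)$ and $(1,0)$, so for
small $t$ formula \eqref{Penner} gives
\[
D(H,A_tH')=D(H,H')+2\log x(t).
\]
With $B=\diag(e^{\ell/2},e^{-\ell/2})$ and $\ell>0$, taking the trace of $A_tB$
gives
\[
2\cosh\bigl(\TL(A_tB)/2\bigr)=x(t)e^{\ell/2}+y(t)e^{-\ell/2}.
\]
Differentiating at $t=0$, we find that both derivatives in the statement equal
$2\dot x(0)$.
\end{proof}

The twist along a curve $\gamma$ is an isometry near each boundary line. It
therefore carries $p$ to a choice of points $p(t)$ for the metric
$h_t=E^{t\gamma}(h)\in\mTb$.

\begin{proposition}\label{Reciprocity}
For every spiralling leaf $\delta$ and every curve $\gamma$,
\[
\ddt\ell_\delta(h_t,p(t))=-\mrd\ell_\gamma(e^\delta).
\]
\end{proposition}

\begin{proof}
Both ends of $\delta$ leave every compact subset of $S$, so $\delta\cap\gamma$ is
finite. For $q\in\delta\cap\gamma$, let $\theta_q$ be the angle from $\delta$ to
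$\gamma$ at $q$. The angle from $\gamma$ to $\delta$ is then $\pi-\theta_q$.

First twist along $\gamma$. Let $\td$ run from the boundary line $\tde$ to the
boundary line $\tde'$, with horocycles $H$ and $H'$. The lifts of $\gamma$ stay at
positive distance from $\de\mH$. Hence those separating $\tde$ from $\tde'$ are
exactly those crossing $\td$, one for each $q$. The lift $\tE$ that fixes $\tde$
acts on $\tde'$ by the corresponding product $A_t$. By equivariance, it sends each
point $\rho(\beta)p_i$ to $\rho_t(\beta)p_i(t)$. So the horocycles for
$(h_t,p(t))$ are $H$ and $A_tH'$, and Lemma~\ref{Cosine} with $\alpha=\td$ gives
\[
\ddt\ell_\delta(h_t,p(t))=\sum_q\cos\theta_q .
\]

Now shear along $\delta$. Let $B$ be the holonomy of $\gamma$ and $\alpha$ its
axis, and pick $z\in\alpha$ outside the lifts of $\delta$. The segment $[z,Bz]$
crosses one lift of $\delta$ for each $q$. By \eqref{Holonomy}, the new holonomy
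of $\gamma$ is $B$ multiplied on the left by the product \eqref{Product} for these
lifts. Lemma~\ref{Cosine} gives
\[
\mrd\ell_\gamma(e^\delta)=\sum_q\cos(\pi-\theta_q)=-\sum_q\cos\theta_q .\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{Main}}\label{SProof}

Let $\gamma$ be a curve. By Lemma~\ref{Independent}, $\BL$ is smooth and we may
compute $\BL(h_t)$ using the points $p(t)$. Then (K2),
Proposition~\ref{Reciprocity} and \eqref{Additive} give
\[
\mrd\BL(e^\gamma)
=-\sum_{n=1}^N\mrd\ell_\gamma(e^{\lambda_n^c})
 -\sum_\delta w_\delta\,\mrd\ell_\gamma(e^\delta)
=-\mrd\ell_\gamma(e^{\bsl}).
\]
Lemma~\ref{Criterion} now yields $\varpi(e^{\bsl},\,\cdot\,)=-\mrd\BL$. If there
are no spiralling leaves, then $\BL=\sum_nL_{\lambda_n}$ by definition. \qed

\begin{remark}
As $\mTb$ is connected, the Hamiltonian equation determines $\BL$ up to an
additive constant. So the choices of lifts in Subsection~\ref{SLength} are
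immaterial, and $\BL$ differs by a constant from the length map of \cite{R}. This
also explains the correction term used there. Suppose that two leaves spiralling
in opposite senses cross at distance $d$ from the boundary, and take the two
horocycles through the foot of the perpendicular from the crossing to the boundary
line. Each leaf travels a further $\log\cosh d$ before reaching its horocycle, and
together they account for the term $2\log\cosh d$ of \cite{R}.
\end{remark}

\begin{thebibliography}{BKS}

\bibitem[A]{A} D.~G.~L. Allegretti, \emph{Laminations from the symplectic double},
arXiv:1410.3035.

\bibitem[BKS]{BKS} F.~Bonsante, K.~Krasnov and J.-M. Schlenker, \emph{Multi-black
holes and earthquakes on Riemann surfaces with boundaries}, Int. Math. Res. Not.
\textbf{2011}, no.~3, 487--552; arXiv:math/0610429.

\bibitem[CP]{CP} L.~Chekhov and R.~C. Penner, \emph{On quantizing Teichm\"uller
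and Thurston theories}, arXiv:math/0403247.

\bibitem[EM]{EM} D.~B.~A. Epstein and A.~Marden, \emph{Convex hulls in hyperbolic
space, a theorem of Sullivan, and measured pleated surfaces}, in: Analytical and
geometric aspects of hyperbolic space, London Math. Soc. Lecture Note Ser.
\textbf{111}, Cambridge Univ. Press, 1987, 113--253.

\bibitem[F]{F} V.~V. Fock, \emph{Dual Teichm\"uller spaces}, arXiv:dg-ga/9702018.

\bibitem[K1]{K1} S.~P. Kerckhoff, \emph{The Nielsen realization problem}, Ann. of
Math. \textbf{117} (1983), 235--265.

\bibitem[K2]{K2} S.~P. Kerckhoff, \emph{Earthquakes are analytic}, Comment. Math.
Helv. \textbf{60} (1985), 17--30.

\bibitem[P]{P} R.~C. Penner, \emph{The decorated Teichm\"uller space of punctured
surfaces}, Comm. Math. Phys. \textbf{113} (1987), 299--339.

\bibitem[R]{R} D.~Rosmondi, \emph{Hamiltonian properties of earthquake flows on
surfaces with closed geodesic boundary}, arXiv:1704.00967.

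\bibitem[W1]{W1} S.~A. Wolpert, \emph{On the symplectic geometry of deformations
of a hyperbolic surface}, Ann. of Math. \textbf{117} (1983), 207--234.

\bibitem[W2]{W2} S.~A. Wolpert, \emph{On the Weil--Petersson geometry of the
moduli space of curves}, Amer. J. Math. \textbf{107} (1985), 969--997.

\bibitem[W3]{W3} S.~A. Wolpert, \emph{Products of twists, geodesic-lengths and
Thurston shears}, Compos. Math. \textbf{151} (2015), 313--350; arXiv:1303.0199.

\end{thebibliography}

\end{document}
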